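\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{analysis}{Adjusted Spatial Analysis Method}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\bS}{\hat\beta^{S}}
\newcommand{\bP}{\hat\beta^{S+}}
\newcommand{\bIV}{\hat\beta^{IV}}
\newcommand{\bG}{\hat\beta^{gSEM}}

\title{Spatial Confounding in Fitted Spatial and Spatial+ Models:\\ Sharp Conditions and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
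\maketitle

\begin{abstract}
Khan and Berrett expressed the bias of the spatial linear mixed model and of Spatial+ through inner products, holding the fitted covariance matrix fixed. We determine the size of these terms when that matrix is estimated from the same data. The covariate and the confounder are correlated Gaussian fields, observed at irregular sites in a bounded region. For the spatial model fitted by restricted maximum likelihood (REML), with a nugget and with its range in a compact interval, we give a necessary and sufficient condition for consistency and a rate of convergence. A counterexample shows that freely estimating the range can destroy consistency. Spatial+ equals an equally accurate estimator multiplied by a factor larger than one. We find the exact order of this factor and show that a REML first stage makes Spatial+ inconsistent. Finally, we obtain the minimax rate on every separated design, including the boundary of estimability. The unadjusted spatial model attains this rate when suitably smoothed.
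\end{abstract}

\section{Introduction}

A regression on spatially indexed data can be distorted by an unmeasured variable that varies over space together with the covariate. The usual remedy is a spatial random effect. Doubts about that remedy \citep{Hodges,Paciorek} led to adjusted methods, among them the geoadditive structural equation model (gSEM) of \citet{Thaden} and Spatial+ \citep{Dupont}.

\citet{KB} separated the contribution of the data generating process from that of the analysis model. Their Theorem~1 writes the bias of Spatial+ as a sum $A_2^*+B_2$, where $A_2^*$ is proportional to the covariate effect and $B_2$ to the confounder effect. The identity does not give the size of either term. It also treats the fitted covariance matrix as fixed, although that matrix depends on the response. Subsequent theory has found when the effect can be estimated at all \citep{DS}, and which fixed covariance matrices recover it when eigenfunction coefficients are observed \citep{Huang}. These works leave open the estimator used in practice, which has point-referenced data, a nugget and estimated covariance parameters.

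In this paper, we
\begin{enumerate}
\item characterize exactly when the spatial model fitted by REML is consistent, and at what rate;
\item strengthen Theorem~1 of \citet{KB} by finding the order of $A_2^*$ and the asymptotic form of $B_2$ for arbitrary data-dependent smoothing parameters; and
\item find the minimax rate for the covariate effect and show that the spatial model attains it.
\end{enumerate}

Section~\ref{sec:background} describes the models and earlier work. Section~\ref{sec:main} states the results. Section~\ref{sec:examples} applies them to the generating model of \citet{KB} and shows what can happen when the range is unrestricted. Section~\ref{sec:discussion} discusses the limits of the results. Notation and proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Analytical Set-Up}

We observe $x_i=X(s_i)$ and $y_i$ at sites $s_1,\dots,s_n\in[0,1]^d$, with
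\begin{equation}\label{eq:gen}
\textbf{Generating Model:}\qquad y_i=\beta_0+\beta_xX(s_i)+\beta_zZ(s_i)+\eps_i .
\end{equation}
Here $(X,Z)$ is a centered stationary Gaussian field on $\mathbb R^d$, and $Z$ is unobserved. The errors are independent $N(0,\sigma^2)$ variables, independent of the fields, and $\sigma\ge0$. We write $\om=(1+|\omega|^2)^{1/2}$ and use $f$ for spectral and cross-spectral densities.

\begin{asm}\label{a1}
There are $\alpha\in\mathbb R$ and $\nu_x,\nu_z,\gamma>0$ such that $X$ and $V=\beta_zZ-\alpha X$ satisfy
\[
f_x\asymp\om^{-2\nu_x-d},\qquad f_v\lesssim\om^{-2\nu_z-d},\qquad |f_{vx}|\lesssim\om^{-\gamma}f_x .
\]
\end{asm}

Since $|f_{vx}|^2\le f_vf_x$, we may and do take $\gamma\ge\nu_z-\nu_x$. The constant $\alpha$ is the confounding that survives at arbitrarily fine scales, and $\gamma$ is the rate at which the rest fades. Model \eqref{eq:gen} reads $y=\beta_0 1+\beta^*x+v+\eps$, where
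\[
\beta^*=\beta_x+\alpha .
\]
The data cannot separate $\beta_x$ from $\alpha$, so \emph{consistent} will mean convergent in probability to $\beta^*$. Under the identifying assumption of \citet{Guan}, $\alpha=0$ and $\beta^*=\beta_x$. For the analysis of REML, we also need $\nu_z$ to be the actual smoothness of the confounder given $X$.

\begin{asm}\label{a2}
$f_v-|f_{vx}|^2/f_x\gtrsim\om^{-2\nu_z-d}$.
\end{asm}

Two kinds of design are allowed. In a \emph{separated design}, any two sites are at least $cn^{-1/d}$ apart. This covers grids and all quasi-uniform designs, on regions of any shape. In a \emph{random design}, the sites are drawn independently from a bounded density. We then condition on the sites, and the results hold for almost every sequence of them.

\subsection{Spatial Models}

The traditional analysis uses
\[
\textbf{Spatial Analysis Model:}\qquad y_i=\beta_0+\beta_x^Sx_i+g(s_i)+\eps_i .
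\]
The random effect $g$ is a Mat\'ern field with a fixed smoothness $\nu>0$, which need not equal $\nu_z$. Its range $\theta$ lies in a compact interval $\Theta\subset(0,\infty)$, as is customary in fixed-domain theory \citep{KS}. We also allow $g$ to be a full-rank thin plate spline of integer order $\nu+d/2$ \citep{Wahba}, which has no range parameter. Three exponents recur:
\[
m=\nu+\frac d2,\qquad b=\nu_z+\frac d2,\qquad \delta=\min\{\gamma,\ b-\nu_x,\ m-\nu_x\}.
\]

All the estimators depend only on contrasts orthogonal to the unpenalized trend. The trend consists of the constants for the Mat\'ern model and the polynomials of degree less than $m$ for the spline. From now on, vectors are projected onto this contrast space, of dimension $N=n-O(1)$, and matrices are compressed to it. The working covariance is then proportional to $G_\theta+\lambda I$, where $G_\theta$ is the correlation matrix of $g$ (the generalized covariance matrix for the spline) and $\lambda$ is the relative nugget.

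\begin{definition}[Resolution]\label{def:res}
For a separated design, let $\lambda_0=c_0n^{1-2m/d}$, with $c_0$ so small that $G_\theta\succeq2\lambda_0I$ (see Lemma~\ref{l1}), and let $R=(n/\lambda_0)^{1/(2m)}\asymp n^{1/d}$. For a random design, let $\lambda_0=0$ and $R=(n/\log n)^{1/d}$. Put
\[
\Lambda=\lambda+\lambda_0,\qquad L=(n/\Lambda)^{1/(2m)},\qquad W=\Lambda(G_\theta+\lambda I)^{-1}.
\]
We call $L$ the \emph{resolution} of the fit. Parameters are \emph{admissible} if $\theta\in\Theta$ and $0\le L\le R$.
\end{definition}

Roughly, the random effect absorbs the frequencies below $L$. For separated designs every $\lambda\in[0,\infty]$ is admissible, with $W=I$ when $\lambda=\infty$. For random designs only very small nuggets are excluded. Subscripts $x$ and $y$ on $\lambda,\Lambda,L,W$ refer to the fits for the covariate and for the response. The spatial estimator is
\[
\bS=\frac{x^TW_yy}{x^TW_yx}.
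\]
After profiling out the scale, REML chooses the admissible $(\theta,\lambda_y)$ that minimizes
\begin{equation}\label{eq:reml}
(N-1)\log\RSS-\log\det W+\log x^TWx,\qquad \RSS=\min_c\,(y-cx)^TW(y-cx).
\end{equation}

Both adjusted methods start from the residual $r=\lambda_x(G_\theta+\lambda_xI)^{-1}x$ of a spatial fit to $x$. As in the spline construction of \citet{Dupont}, the two stages share $G_\theta$ and have separate smoothing parameters.

\begin{analysis}[gSEM]
With $r_y=\lambda_y(G_\theta+\lambda_yI)^{-1}y$, set $\bG=r^Tr_y/r^Tr$.
\end{analysis}

\begin{analysis}[Spatial+]
Fit the spatial model with covariate $r$, so that $\bP=r^TW_yy/r^TW_yr$.
\end{analysis}

In this notation, the two terms in Theorem~1 of \citet{KB} are
\begin{equation}\label{eq:KB}
A_2^*=\beta_x(M_+-1),\qquad B_2=\beta_z\frac{r^TW_yz}{r^TW_yr},\qquad\text{where}\quad M_+=\frac{r^TW_yx}{r^TW_yr}.
\end{equation}

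\subsection{Spatial Confounding}

\citet{Paciorek} related the bias of the spatial model to the spatial scales of the covariate and the confounder. \citet{DMK} expanded the bias in the eigenvectors of a given precision matrix. When the covariate contains independent noise, Spatial+ and the spatial model are both consistent \citep{Dupont,Gilbert}. Assumption~\ref{a1} concerns the harder case of a purely spatial covariate.

For that case, \citet{DS} showed that the effect is estimable when $\nu_x<b$, by local differencing, and not estimable when $\nu_x>b$. They settled the boundary for $d=1$ and integer smoothness. They also remarked that consistency of generalized least squares with estimated covariance parameters had yet to be established.

The closest work is that of \citet{Huang}. It builds on the spectral infill scheme of \citet{BW}, in which the data are eigenfunction coefficients. In that scheme, with a fixed working spectrum and no nugget, Huang found the limit $\beta_x+\alpha$ and the same consistency region as in our Theorem~\ref{t1}. He also obtained minimax rates in that scheme and showed that penalized Spatial+ is inconsistent there. He lists point-sampled estimation with a nugget, and the boundary for stationary fields on $\mathbb R^d$, as open. \citet{Engh} treats regional averages, with a working matrix that may not depend on the response. The results below address the two problems of Huang just mentioned and the question of Datta and Stein.

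\section{The Size of Spatial Confounding Bias}\label{sec:main}

Once the covariance is estimated, the estimators are not linear in $y$. We therefore describe their errors in probability.

\subsection{Bias: Spatial Analysis Models}

Define
\[
L_n=\begin{cases}n^{1/(2\min(\nu_z,m)+d)}&\text{if }\sigma>0,\ \nu_z\ne m,\\ (n\log n)^{1/(2m+d)}&\text{if }\sigma>0,\ \nu_z=m,\\ R&\text{if }\sigma=0.\end{cases}
\]

\begin{thm}\label{t1}
Let Assumptions~\ref{a1} and~\ref{a2} hold, and let the spatial analysis model be fitted by REML. Then $L_y\asymp_pL_n$, and the following hold.
\begin{enumerate}
\item[(a)] If $\nu_x<\min(b,m)$, then $\bS-\beta^*=O_p(L_n^{-\delta})$. This order is exact if $\gamma<\min(b,m)-\nu_x$ and $f_{vx}$ is real with $f_{vx}\gtrsim\om^{-\gamma}f_x$.
\item[(b)] If $\nu_x=m\le b$, then $\bS-\beta^*=O_p((\log n)^{-1/2})$.
\item[(c)] In every other case, $\bS$ is inconsistent.
\end{enumerate}
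\end{thm}
\begin{proof}
See Appendix~\ref{p:t1}.
\end{proof}

The analysis model ignores the dependence between $X$ and $Z$. Even so, with $\nu=\nu_z$ it is consistent exactly when $\nu_x\le\nu_z+d/2$, which is the whole region where estimation is possible. A larger $\nu$ loses only the boundary of that region. The order of $L_y$ parallels the behavior of marginal likelihood in the white noise model \citep{Szabo}.

\subsection{Bias: Adjusted Spatial Analysis Models}

Following the instrumental variable view of \citet{Woodward}, we can use $r$ as an instrument for $x$:
\[
\bIV=\frac{r^TW_yy}{r^TW_yx}=\frac{x^TW_xW_yy}{x^TW_xW_yx}.
\]
Taking $L_x=0$ gives $\bS$. With $M_g=\lambda_yr^T(G_\theta+\lambda_yI)^{-1}x/r^Tr$, the definitions give
\begin{equation}\label{eq:factor}
\bP=M_+\bIV,\qquad \bG=M_g\bIV .
\end{equation}

\begin{thm}\label{t2}
Let Assumption~\ref{a1} hold with $\delta>0$. Let $\theta,\lambda_x,\lambda_y$ be admissible and otherwise arbitrary functions of the data, and put $L=\max(L_x,L_y)$.
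\begin{enumerate}
\item[(a)] If $\Prob(\ell_n\le L\le\ell_n')\to1$ for deterministic $1\le\ell_n\le\ell_n'\le R$, then
\[
\bIV-\beta^*=O_p\big(\ell_n^{-\delta}+\sigma(\ell_n')^{\nu_x}n^{-1/2}\big).
\]
In particular, this holds for $\bS$ with $L=L_y$.
\item[(b)] If $\lambda_x>0$ and $L_x\ge1$, then $M_+>1$ and
\[
M_+-1\asymp_p\frac{\Lambda_x}{\lambda_x}\Big(\frac{L_x}{L}\Big)^{2(m-\nu_x)}.
\]
If also $\lambda_y<\infty$, then $M_g-1\asymp_p\lambda_x^{-1}(\lambda_y-\lambda_x)\min(1,\Lambda_x/\Lambda_y)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{p:t2}.
\end{proof}

Part (b) gives the exact order of $A_2^*$ in \eqref{eq:KB}. Part (a), applied with $\eps$ omitted, gives $B_2=M_+\{\alpha+O_p(\ell_n^{-\delta})\}$. Whenever the bound in (a) tends to zero,
\[
\bP=M_+\{\beta_x+\alpha+o_p(1)\}.
\]
The two sources of confounding distinguished by \citet{KB} thus separate. The generating process contributes $\alpha$, and the analysis model contributes $M_+$. Spatial+ keeps the bias $\alpha$ of the spatial model and then inflates the whole estimate. If $\beta^*\neq0$, it is consistent in this regime if and only if $L_x/L_y\to0$ in probability.

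Khan and Berrett expected $A_2^*$ to fall between $0$ and $\beta_x$. Its sign is indeed that of $\beta_x$, but its size is unbounded as $\lambda_x\to0$. Likelihood fitting leads to the unfavorable regime.

\begin{cor}\label{c1}
Let Assumption~\ref{a1} hold with $\delta>0$, and let $(\theta,\lambda_x)$ be fitted to $x$ by REML. Then $M_+-1\gtrsim_p1$, however $\lambda_y$ is chosen. Suppose also that $\beta^*\ne0$ and that the rule for $\lambda_y$ is unchanged when a multiple of $r$ is added to $y$. Then Spatial+ is inconsistent, even if $X$ and $Z$ are independent.
\end{cor}
\begin{proof}
See Appendix~\ref{p:c1}.
\end{proof}

The condition on $\lambda_y$ holds for maximum likelihood, REML and generalized cross-validation. If the first stage returns $\lambda_x=0$, then $r=0$ and Spatial+ is undefined. We count this as a failure and set $M_+=\infty$.

\subsection{Bias: The Best Attainable Accuracy}

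Fix $\nu_x,\nu_z,\gamma$ and $\sigma$. Let $\mathcal P$ consist of all laws \eqref{eq:gen} that satisfy Assumption~\ref{a1} with $\alpha=0$ and with fixed, sufficiently generous implied constants. Put $\delta_*=\min(\gamma,b-\nu_x)$ and
\[
\varrho_n=\begin{cases}n^{-\delta_*/\max(2\delta_*+2\nu_x,\,d)}&\text{if }\nu_x<b,\ \sigma>0,\\ n^{-\delta_*/d}&\text{if }\nu_x<b,\ \sigma=0,\\ (\log n)^{-1/2}&\text{if }\nu_x=b,\\ 1&\text{if }\nu_x>b.\end{cases}
\]

We also define a data-driven resolution by the method of \citet{Lepski}. Fix $\theta$, and let $\bS_L$ be the spatial estimator at resolution $L\in\mathcal G=\{1,2,4,\dots\}\cap[1,R]$. Put $h_n=\log\log n$ and $\hat s(L)=(x^TWx)^{-1/2}$, with $W$ at resolution $L$. Let $\hat L$ be the smallest $L\in\mathcal G$ such that $|\bS_L-\bS_{L'}|\le h_n\hat s(L')$ for all larger $L'\in\mathcal G$.

\begin{thm}\label{t3}
Consider any sequence of separated designs.
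\begin{enumerate}
\item[(a)] There is $c>0$ such that, for large $n$, every estimator satisfies $\sup_{\mathcal P}\Prob(|\hat\beta-\beta_x|\ge c\varrho_n)\ge c$.
\item[(b)] If $\nu_x\le b$, the spatial analysis model with $\nu=\nu_z$ and a suitable deterministic resolution has error $O_p(\varrho_n)$, uniformly over $\mathcal P$. If $\nu_x<b$, any $\nu\ge\nu_z$ will do.
\item[(c)] If $\nu_x<b$, $\sigma>0$ and $\nu\ge\nu_z$, then $\bS_{\hat L}-\beta_x=O_p(\varrho_n\log\log n)$, uniformly over $\mathcal P$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{p:t3}.
\end{proof}

So no adjusted model improves on the rate of the spatial model. Comparing with Theorem~\ref{t1}, suppose that $\nu_x<b$ and $\nu\ge\nu_z$. REML attains $\varrho_n$ if $\sigma=0$ or $\gamma\ge b-\nu_x$. Otherwise its rate is $n^{-\gamma/(2b)}$, which is polynomially slower, because it smooths too much. \citet{Rice} found a similar need for undersmoothing in partial spline models. The choice $\hat L$ supplies it without knowledge of $\gamma$, $\nu_x$ or $\sigma$.

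\section{Examples}\label{sec:examples}

\subsection{Geostatistical Data Setting}

Following \citet{Paciorek}, \citet{KB} take $d=2$ and
\[
\mathrm{Cov}(X)=\sigma_c^2C(\theta_c)+\sigma_u^2C(\theta_u),\qquad \mathrm{Cov}(Z)=\sigma_z^2C(\theta_c),\qquad \mathrm{Cov}(X,Z)=\rho\sigma_c\sigma_zC(\theta_c).
\]
Here $C(\theta)$ is a Mat\'ern correlation with range $\theta$ and smoothness $\nu_0$. We take all the variances to be positive and $\beta_z\ne0$, and put $p_c=\sigma_c^2/(\sigma_c^2+\sigma_u^2)$.

\begin{cor}\label{c2}
In this model, with $\nu\ge\nu_0$, the REML estimator satisfies
\[
\bS-\beta_x=\beta_z\rho\,\frac{\sigma_z}{\sigma_c}\cdot\frac{p_c}{p_c+(1-p_c)(\theta_c/\theta_u)^{2\nu_0}}+O_p\big(n^{-1/(2\nu_0+2)}\big).
\]
\end{cor}
\begin{proof}
The spectral densities of $C(\theta_u)$ and $C(\theta_c)$ satisfy $f_u/f_c=(\theta_c/\theta_u)^{2\nu_0}+O(\om^{-2})$. Also $f_{zx}/f_x=\rho\sigma_c\sigma_zf_c/(\sigma_c^2f_c+\sigma_u^2f_u)$. Hence Assumption~\ref{a1} holds with $\nu_x=\nu_z=\nu_0$, $\gamma=2$ and $\alpha$ equal to the leading term above. The spectral density of $Z$ given $X$ is at least $\sigma_z^2\sigma_u^2f_cf_u/f_x$, so Assumption~\ref{a2} holds. Apply Theorem~\ref{t1}(a) with $\delta=1$.
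\end{proof}

Those authors approximate the corresponding factor for the non-spatial model by $p_c$. The factor in Corollary~\ref{c2} is smaller than $p_c$ exactly when $\theta_u<\theta_c$, for every $\nu_0$. The exponent $2\nu_0$ helps to explain why they saw a much weaker contrast at $\nu_0=0.5$ than at $\nu_0=2$.

\subsection{An Unrestricted Range}

It is natural to hope that the restriction $\theta\in\Theta$ is only a technical convenience. The next example shows that likelihood fitting can fail without it, even when $X$ and $Z$ are independent.

\begin{prop}\label{p1}
Let $d=1$, $s_i=i/n$, $\sigma=0$ and $\beta_z=1$. Let $X$ and $Z$ be independent Mat\'ern fields with $2\nu_z<\nu_x<\nu_z+1/2$. Fit an intercept, a slope and an exponential covariance without a nugget. If the range is chosen in any way from a fixed compact $\Theta\subset(0,\infty)$, the slope estimator is consistent. If the range is estimated by unrestricted maximum likelihood, it is inconsistent.
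\end{prop}
\begin{proof}
See Appendix~\ref{p:p1}.
\end{proof}

Here the likelihood imitates a rough confounder by shrinking the range. The fit then gives enough weight to low frequencies that their chance correlation dominates the estimate.

\section{Discussion}\label{sec:discussion}

The results support the view of \citet{KB} that the traditional spatial model is a sound tool and that the way it is fitted matters. For a purely spatial covariate, it removes all confounding that fades at fine scales, under the conditions of Theorem~\ref{t1}. Spatial+ adds a multiplicative error in this setting. Since $M_+$ is observable, that error can be checked, and removed by reporting $\bIV$. This does not conflict with \citet{Dupont}, whose covariate contains independent noise.

Several limits remain. The fields are Gaussian, the working smoothness is fixed, and the two stages of an adjusted method share a range. Proposition~\ref{p1} concerns a model without a nugget, and we have not characterized consistency for an unrestricted range. The minimax theorem is for separated designs, and we do not show that its $\log\log n$ factor is necessary. Interval estimation is not treated.

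\begin{thebibliography}{99}
\bibitem[Anderson(1955)]{Anderson} Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[Bolin and Wallin(2024)]{BW} Bolin, D. and Wallin, J. (2024). Spatial confounding under infill asymptotics. arXiv:2403.18961.
\bibitem[Datta and Stein(2026)]{DS} Datta, A. and Stein, M. L. (2026). Infill consistent estimability of the regression slope between Gaussian random fields under spatial confounding. \emph{Ann. Statist.} 54, 2406--2431. arXiv:2506.09267.
\bibitem[Dupont et~al.(2023)]{DMK} Dupont, E., Marques, I. and Kneib, T. (2023). Demystifying spatial confounding. arXiv:2309.16861.
\bibitem[Dupont et~al.(2022)]{Dupont} Dupont, E., Wood, S. N. and Augustin, N. H. (2022). Spatial+: a novel approach to spatial confounding. \emph{Biometrics} 78, 1279--1290.
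\bibitem[Engh(2026)]{Engh} Engh, C. W. (2026). Exploiting locally exogeneous variation in spatial data: linear regression with many small units. arXiv:2611.01854.
\bibitem[Gilbert et~al.(2025)]{Gilbert} Gilbert, B., Ogburn, E. L. and Datta, A. (2025). Consistency of common spatial estimators under spatial confounding. \emph{Biometrika} 112, asae070.
\bibitem[Guan et~al.(2023)]{Guan} Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2023). Spectral adjustment for spatial confounding. \emph{Biometrika} 110, 699--719.
\bibitem[Hodges and Reich(2010)]{Hodges} Hodges, J. S. and Reich, B. J. (2010). Adding spatially-correlated errors can mess up the fixed effect you love. \emph{Amer. Statist.} 64, 325--334.
\bibitem[Huang(2026)]{Huang} Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.
\bibitem[Kaufman and Shaby(2013)]{KS} Kaufman, C. G. and Shaby, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. \emph{Biometrika} 100, 473--484.
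\bibitem[Khan and Berrett(2023)]{KB} Khan, K. and Berrett, C. (2023). Re-thinking spatial confounding in spatial linear mixed models. arXiv:2301.05743.
\bibitem[Lepski(1990)]{Lepski} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem[Paciorek(2010)]{Paciorek} Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. \emph{Statist. Sci.} 25, 107--125.
\bibitem[Rice(1986)]{Rice} Rice, J. (1986). Convergence rates for partially splined models. \emph{Statist. Probab. Lett.} 4, 203--208.
\bibitem[Ruhe(1970)]{Ruhe} Ruhe, A. (1970). Perturbation bounds for means of eigenvalues and invariant subspaces. \emph{BIT} 10, 343--354.
\bibitem[Szab\'o et~al.(2013)]{Szabo} Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2013). Empirical Bayes scaling of Gaussian priors in the white noise model. \emph{Electron. J. Stat.} 7, 991--1018.
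\bibitem[Thaden and Kneib(2018)]{Thaden} Thaden, H. and Kneib, T. (2018). Structural equation models for dealing with spatial confounding. \emph{Amer. Statist.} 72, 239--252.
\bibitem[Tsybakov(2009)]{Tsybakov} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Wahba(1990)]{Wahba} Wahba, G. (1990). \emph{Spline Models for Observational Data}. SIAM.
\bibitem[Woodward et~al.(2024)]{Woodward} Woodward, S. M., Tec, M. and Dominici, F. (2024). An instrumental variables framework to unite spatial confounding methods. Preprint.
\end{thebibliography}

\appendix

\section{Notation and Standard Facts}

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for large $n$, with $C$ independent of $n,\omega,\theta$ and the resolution. For symmetric matrices, $\preceq$ and $\lesssim$ refer to the positive semidefinite order. The symbol $\asymp$ means inequalities in both directions. A subscript $p$ means that they hold with probability at least $1-\eta$, with constants depending on $\eta$, for every $\eta>0$. Between signed quantities, $\asymp_p$ also asserts that the signs agree. Eigenvalues are written $\mu_1\ge\mu_2\ge\cdots$, and $\|\cdot\|$ is the Euclidean or operator norm.

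Let $e_\omega=(e^{i\omega\cdot s_j})_{j\le n}$. A spectral density $f$ gives the covariance matrix $\int e_\omega e_\omega^*f(\omega)\,d\omega$, which is monotone in $f$. We write $C_s$ for the matrix given by $\om^{-2s-d}$. For $s>0$ and $L\ge1$, put
\[
T_s(L)=\int\min\{1,(\om/L)^{2m}\}\,\om^{-2s-d}\,d\omega\asymp\begin{cases}L^{-2s}&s<m,\\L^{-2m}\log(eL)&s=m,\\L^{-2m}&s>m.\end{cases}
\]
With $B_\theta=G_\theta-\lambda_0I$, the weight matrix is $W_{\theta,L}=(I+L^{2m}B_\theta/n)^{-1}$. We use this formula for all $L\ge0$. Fix $\theta_1\in\Theta$, and define the blocks $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\ge1$.

Fix a smooth even function $\psi$, supported in the ball of radius $1/2$, with $0\le\psi\le\psi(0)=1$ and $\hat\psi\ge0$. A normalized self-convolution of a bump function will do. Then $\hat\psi\gtrsim1$ on $\{|\omega|\le2\}$. The matrix $\Psi_K=[\psi(K(s_i-s_j))]$ has spectral density proportional to $K^{-d}\hat\psi(\omega/K)$, and its trace on $\mathbb R^n$ is $n$.

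In both designs, a ball of radius $t\ge1/R$ contains $O(nt^d)$ sites. For separated designs this follows by comparing volumes. For random designs it follows from Chernoff's inequality on a grid of cubes and the Borel--Cantelli lemma. Bounding row sums gives
\begin{equation}\label{eq:psi}
\|\Psi_K\|\lesssim n\min(K,R)^{-d}\qquad(K\ge1).
\end{equation}

We use two standard facts about positive semidefinite matrices $P$ and $C$.
\begin{itemize}
\item[(F1)] $\tr(PC)$ is at least the sum of the products of the increasing eigenvalues of $P$ with the decreasing eigenvalues of $C$ \citep{Ruhe}.
\item[(F2)] Let $g$ be Gaussian with covariance $C$. Put $t=\tr(PC)$ and $\kappa=\|P^{1/2}CP^{1/2}\|/t$. If $g$ is centered, then $g^TPg$ has mean $t$ and variance at most $2\kappa t^2$. Whatever the mean of $g$,
\[
\Prob(g^TPg\le t/2)\le8\kappa,\qquad \Prob(g^TPg\le\eta t)\le(e\eta)^{1/2}.
\]
\end{itemize}
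For the two tail bounds, the inequality of \citet{Anderson} reduces us to centered $g$. The first is then Chebyshev's inequality. The second follows from $\E\exp\{-g^TPg/(2\eta t)\}\le(1+1/\eta)^{-1/2}$.

\section{Proofs and Derivations}

\subsection{Covariance and Weight Matrices}

\begin{lemma}\label{l1}
Fix $s>0$. Parts (a) and (b) hold both on $\mathbb R^n$ and on the contrast space.
\begin{enumerate}
\item[(a)] $\mu_k(C_s)\lesssim nk^{-1-2s/d}$ for all $k$, and the reverse bound holds for $k\le cR^d$. For separated designs, $C_s\gtrsim n^{-2s/d}I$.
\item[(b)] $e_\omega^*C_s^{-1}e_\omega\lesssim\om^{2s+d}$.
\item[(c)] $G_\theta\asymp B_\theta\asymp C_\nu$ and $\pm\partial_\theta B_\theta\lesssim B_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to one on $[0,1]^d$, and supported in $(-\pi,\pi)^d$.

(a) We work on $\mathbb R^n$, since compression shifts eigenvalue indices by $O(1)$. The Fourier series of $\chi(t)e^{i\omega\cdot t}$ gives $e_\omega=\sum_{j\in\mathbb Z^d}\phi(j-\omega)e_j$ for a Schwartz function $\phi$. Let $\Pi$ project onto the span of the $e_j$ with $|j|\le K$. Then $\|(I-\Pi)e_\omega\|^2$ is at most $n$ for all $\omega$, and is $O(nK^{-2s})$ for $|\omega|\le K/2$. Integrating gives $\tr((I-\Pi)C_s)\lesssim nK^{-2s}$. Since $\Pi$ has rank $O(K^d)$ and $\tr C_s\lesssim n$,
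\[
\sum_{k>j}\mu_k(C_s)\lesssim nj^{-2s/d}.
\]
The upper bound follows because the eigenvalues decrease.

Comparing spectral densities gives $C_s\gtrsim K^{-2s}\Psi_K$ for $K\ge1$. By \eqref{eq:psi},
\[
\sum_{k>j}\mu_k(C_s)\gtrsim K^{-2s}(n-CjnK^{-d})\qquad(K\le R).
\]
With $K^d=2Cj$, the right side is of order $nj^{-2s/d}$. For a large constant $a$, the terms with $k>aj$ account for at most half of this lower bound. Hence $aj\mu_j(C_s)\gtrsim nj^{-2s/d}$. For a separated design, $\Psi_K=I$ when $K$ is a large multiple of $n^{1/d}$, which gives the last claim.

(b) Let $g$ be a function in the Sobolev space $H^{s+d/2}(\mathbb R^d)$, and let $q$ be a vector. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
\Big|\sum_j\bar q_jg(s_j)\Big|^2\lesssim\|g\|_{H^{s+d/2}}^2\;q^*C_sq .
\end{equation}
Take $g(t)=\chi(t)e^{i\omega\cdot t}$, whose norm is $O(\om^{s+d/2})$, and optimize over $q$.

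(c) The Mat\'ern spectral density is $\asymp\om^{-2m}$ and its derivative in $\theta$ is $O(\om^{-2m})$, uniformly on $\Theta$. For the spline, $q^TGq$ is proportional to $\int|q^Te_\omega|^2|\omega|^{-2m}d\omega$, so $G\gtrsim C_\nu$. For the reverse bound only $|\omega|\le1$ matters. A contrast $q$ annihilates the Taylor polynomial of $e^{i\omega\cdot t}$ of degree $m-1$. Applying \eqref{eq:dual} to $\chi$ times the remainder gives $|q^Te_\omega|^2\lesssim|\omega|^{2m}q^TC_\nu q$, as required. Finally, (a) justifies the choice of $\lambda_0$ in Definition~\ref{def:res}, and $G_\theta/2\preceq B_\theta\preceq G_\theta$.
\end{proof}

Inversion reverses the matrix order. Thus $W_{\theta,L}\asymp W_{\theta_1,2^j}$ for $L\in I_j$, and $0\prec W_{\theta,L}\preceq I$.

\begin{lemma}\label{l2}
Let $W=W_{\theta,L}$ with $L\ge1$, and let $w_1\le\dots\le w_N$ be its eigenvalues.
\begin{enumerate}
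\item[(a)] $w_k\gtrsim\min\{1,(k/L^d)^{2m/d}\}$ and $\tr(I-W)\le-\log\det W\lesssim L^d$. If $L\le2R$, then $w_k\lesssim(k/L^d)^{2m/d}$ for $k\le cL^d$.
\item[(b)] $e_\omega^*We_\omega\lesssim n\min\{1,(\om/L)^{2m}\}$, and so $\tr(WC_s)\lesssim nT_s(L)$. If $L\le2R$, then $\tr(PC_s)\gtrsim nT_s(L)$ for every $P\succeq0$ with $\operatorname{rank}(W-P)\le1$.
\item[(c)] $\|W^{1/2}C_sW^{1/2}\|\lesssim nL^{-2\min(s+d/2,\,m)}(1+L/R)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $w_k^{-1}=1+L^{2m}\mu_k(B_\theta)/n$. Apply Lemma~\ref{l1}, noting that $1+2\nu/d=2m/d>1$.

(b) The upper bounds follow from $W\preceq I$, $W\preceq nL^{-2m}B_\theta^{-1}$ and Lemma~\ref{l1}(b). For the lower bound, the $(k+1)$th smallest eigenvalue of $P$ is at least $w_k$. Choose an integer $K\asymp L^d$ such that Lemma~\ref{l1}(a) applies up to index $K+1$. By (F1),
\[
\tr(PC_s)\ge\sum_{k\le K}w_k\mu_{k+1}(C_s)\gtrsim nL^{-2m}\sum_{k\le K}k^{2(m-s)/d-1}\asymp nT_s(L).
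\]

(c) We have $\|W^{1/2}C_\nu W^{1/2}\|\lesssim nL^{-2m}$, which settles $s\ge\nu$. For $s<\nu$, split the spectral density at $|\omega|=L$, and into dyadic shells beyond. This gives
\[
C_s\lesssim L^{2(\nu-s)}C_\nu+\sum_{j\ge0}(2^jL)^{-2s}\Psi_{2^jL}.
\]
Now use \eqref{eq:psi} and $W\preceq I$.
\end{proof}

\subsection{Bounds Uniform in the Covariance Parameters}

The next two lemmas allow the parameters to depend on the data. Both are under Assumption~\ref{a1}.

\begin{lemma}\label{l3}
Let $K=2^j\le2R$ and $k\in\{1,2\}$. With suprema over $(\theta,L)\in\Theta\times I_j$,
\begin{align*}
\sup|\E\,x^TW^kv|&\lesssim nT_{\nu_x+\gamma/2}(K),\\
\E\sup|x^TW^kv-\E\,x^TW^kv|&\lesssim nK^{-\min(b,m)}T_{\nu_x}(K)^{1/2},\\
\E\sup|x^TW^k\eps|&\lesssim\sigma\{nT_{\nu_x}(K)\}^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
First fix the parameters, and let $A=W^{1/2}HW^{1/2}$ for a deterministic $H$ with $\|H\|\lesssim1$. Since $|e_\omega^*Ae_\omega|\lesssim e_\omega^*We_\omega$,
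\[
|\E\,x^TAv|\lesssim\int e_\omega^*We_\omega\,|f_{vx}|\,d\omega\lesssim nT_{\nu_x+\gamma/2}(K).
\]
Write $x=F_1g$ and $v=F_2g$ with $g$ standard normal. The variance of $x^TAv$ is at most twice the squared Frobenius norm of $F_1^TAF_2$. Therefore, by Lemma~\ref{l2},
\[
\mathrm{Var}(x^TAv)\lesssim\tr(WC_{\nu_x})\,\|W^{1/2}C_{\nu_z}W^{1/2}\|\lesssim n^2T_{\nu_x}(K)K^{-2\min(b,m)}.
\]
Likewise $\E(x^TA\eps)^2\lesssim\sigma^2nT_{\nu_x}(K)$. For $j=0$ we use $W\asymp W_{\theta,1}$.

Parametrize the block by $\tau=(L/K)^{2m}$, so that $W^{-1}=I+\tau K^{2m}B_\theta/n$. The derivatives $\partial_\theta$, $\partial_\tau$ and $\partial_\theta\partial_\tau$ of this matrix all lie between $-CW^{-1}$ and $CW^{-1}$. This follows from Lemma~\ref{l1}(c), together with $\tau\ge2^{-2m}$ when $j\ge1$ and $\|B_\theta\|\lesssim n$ when $j=0$. By the product rule and $\partial W=-W(\partial W^{-1})W$, the matrix $W^k$ and its three derivatives have the form of $A$. Finally, a smooth function $F$ on a fixed rectangle satisfies
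\[
\sup|F|\lesssim\iint\big(|F|+|\partial_\theta F|+|\partial_\tau F|+|\partial_\theta\partial_\tau F|\big)\,d\theta\,d\tau .
\]
Apply this to the two centered bilinear forms and take expectations. If there is no range parameter, omit $\theta$.
\end{proof}

\begin{lemma}\label{l4}
If $\nu_x<m$, then simultaneously for all $\theta\in\Theta$ and $1\le L\le R$,
\[
nL^{-2\nu_x}\lesssim_p x^T(I-W)W^3x\le x^TWx\lesssim_p nL^{-2\nu_x}.
\]
\end{lemma}

\begin{proof}
We first treat $x^TWx$, for which it suffices to take $\theta=\theta_1$ and dyadic $L$. By Lemma~\ref{l2}, its mean is $O(nL^{-2\nu_x})$, and has exactly this order when $L\le2R$. Its variance is
\[
O\big((nL^{-2\nu_x})^2L^{-c}(1+L/R)^d\big)\quad\text{for some }c>0 .
\]
The sum of $L^{-c}(1+L/R)^d$ over dyadic $L\in[2^{j_0},2R\log n]$ is small for large $j_0$ and $n$. Chebyshev's inequality handles these scales together, and Markov's inequality and (F2) handle the finitely many smaller ones. So with probability at least $1-\eta$,
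\[
x^TWx\le CnL^{-2\nu_x}\quad(0<L\le R\log n),\qquad x^TWx\ge cnL^{-2\nu_x}\quad(1\le L\le R).
\]

Let $w(t)=(1+t)^{-1}$ and $a>1$. Considering $t\ge a^{2m}$, $t\le a^{-2m}$ and the interval between them shows that
\[
w(t)\le C_a\{1-w(t)\}w(t)^3+2a^{-2m}w(a^{-2m}t)+2w(a^{2m}t)\qquad(t\ge0).
\]
Apply this to the matrix $L^{2m}B_\theta/n$. The last two terms involve $W_{\theta,L/a}$ and $W_{\theta,aL}$, so
\[
cnL^{-2\nu_x}\le C_a\,x^T(I-W)W^3x+2C\big(a^{-2(m-\nu_x)}+a^{-2\nu_x}\big)nL^{-2\nu_x}.
\]
A large $a$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}\label{p:t2}

(a) We have $\bIV-\beta^*=x^TW_xW_y(v+\eps)/x^TW_xW_yx$. Since $W_xW_y\succeq W_{\theta,L}^2$, Lemma~\ref{l4} bounds the denominator below by a multiple of $nL^{-2\nu_x}$. For the numerator, diagonalizing $B_\theta$ verifies the identity
\[
W_xW_y=\int_0^1W_{\theta,L(t)}^2\,dt,\qquad L(t)^{2m}=(1-t)L_x^{2m}+tL_y^{2m}.
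\]
If $L\in I_J$, then $\{t:L(t)\in I_j\}$ has measure $O(2^{-2m(J-j)})$ for each $j\le J$. Hence the absolute value of the numerator is at most a multiple of
\[
\Xi_J=\sum_{j\le J}2^{-2m(J-j)}\sup_{\Theta\times I_j}\big(|x^TW^2v|+|x^TW^2\eps|\big).
\]
We have $\delta\le\gamma$ and $2\nu_x+\delta<2m$. So $T_{\nu_x+\gamma/2}(K)\le T_{\nu_x+\delta/2}(K)\asymp K^{-2\nu_x-\delta}$. Lemma~\ref{l3} and two geometric sums now give
\[
\E\,\Xi_J\lesssim n2^{-2J\nu_x}\big(2^{-J\delta}+\sigma2^{J\nu_x}n^{-1/2}\big).
\]
Divide by $n2^{-2J\nu_x}$, sum over the blocks that meet $[\ell_n,\ell_n']$, and apply Markov's inequality. This bounds the supremum of the error over all parameters with $\ell_n\le L\le\ell_n'$. It does so separately for the parts due to $v$ and $\eps$, with constants that depend on the fields only through Assumption~\ref{a1}.

(b) The matrices $G=G_\theta$, $B=B_\theta$, $W_x$ and $W_y$ commute. Put $Q=x^TGW_x^2W_yx>0$. From $x-r=Gr/\lambda_x$ and the resolvent identity,
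\[
M_+-1=\frac{Q}{\lambda_x\,x^TW_x^2W_yx},\qquad M_g-1=\frac{(\lambda_y-\lambda_x)\,Q}{\lambda_x\Lambda_y\,x^TW_x^2x}.
\]
Now $B\preceq G\preceq2B$ and $BW=\Lambda(I-W)$. If $L_x\le L_y$, then $BW_x^2W_y=\Lambda_y(I-W_y)W_x^2$. If $L_x>L_y$, then $BW_x^2W_y=\Lambda_x(I-W_x)W_xW_y$. In both cases,
\[
(I-W_x)W_x^2\preceq\frac{BW_x^2W_y}{\min(\Lambda_x,\Lambda_y)}\preceq W_x .
\]
Lemma~\ref{l4} gives $Q\asymp_p\min(\Lambda_x,\Lambda_y)\,nL_x^{-2\nu_x}$. It also gives $x^TW_x^2x\asymp_pnL_x^{-2\nu_x}$. Since $W_{\theta,L}^3\preceq W_x^2W_y\preceq W_{\theta,L}$, it gives $x^TW_x^2W_yx\asymp_pnL^{-2\nu_x}$ as well. Substitute these, and use $\min(\Lambda_x,\Lambda_y)=\Lambda_x(L_x/L)^{2m}$. \qed

\subsection{Proof of Theorem~\ref{t1}}\label{p:t1}

When $\sigma>0$, the definition of $L_n$ gives
\begin{equation}\label{eq:Ln}
L_n^d\asymp nT_{\nu_z}(L_n),\qquad L_n=o(R),\qquad n\gtrsim L_n^{2\min(b,m)}.
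\end{equation}

\paragraph{Locating the fitted resolution.}
We show that $L_y\asymp_pL_n$. If $\nu_z\le m$, we show in addition that $\Prob(L_n/a\le L_y\le aL_n)\to1$ for some fixed $a$.

Uniformly over admissible parameters, $\log x^TWx=\log\|x\|^2+O(\log n)$. Up to a constant and $O(\log n)$, criterion \eqref{eq:reml} is therefore
\[
F=(N-1)\log\RSS-\log\det W .
\]
Here $\RSS=(v+\eps)^TP(v+\eps)$ with $P=W-Wxx^TW/x^TWx$, and $\RSS$ is increasing in $W$.

Let $W_*=W_{\theta_1,L_n}$. If $L\le L_n/a$, then $W\succeq W'=W_{\theta_1,L'}$ with $L'=CL_n/a$. We take $a$ large enough that $L'\le L_n$, and let $P'$ correspond to $W'$. Lemma~\ref{l2}(b) and (F2) give
\begin{equation}\label{eq:two}
v^TW_*v\lesssim_pnT_{\nu_z}(L_n),\qquad v^TP'v\gtrsim_pnT_{\nu_z}(L')\gtrsim a^{2\min(\nu_z,m)}\,nT_{\nu_z}(L_n),
\end{equation}
with constants independent of $a$. For the second bound we condition on the whole field $X$. Then $P'$ is fixed, and $v$ has covariance $\asymp C_{\nu_z}$ by Assumptions~\ref{a1} and~\ref{a2}. If $\nu_z\le m$, Lemma~\ref{l2}(c) shows that $\kappa\to0$ in (F2). In that case \eqref{eq:two} holds with fixed constants and probability tending to one. All other estimates in this step hold with probability tending to one in every case.

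Suppose that $\sigma=0$. For all $L\le R/a$, Lemma~\ref{l2}(a) gives
\[
F(\theta,L)-F(\theta_1,R)\ge(N-1)\log\frac{v^TP'v}{v^TW_*v}-CR^d .
\]
Since $R^d\lesssim n$, \eqref{eq:two} makes this exceed $n$ when $a$ is large. This proves the claim for $\sigma=0$.

Suppose that $\sigma>0$. Rescale so that $\sigma=1$, and subtract $(N-1)\log\|\eps\|^2$ from $F$. Note that $\|\eps\|^2/N\to1$. At $(\theta_1,L_n)$ we have $\RSS\le\|\eps\|^2+2\eps^TW_*v+v^TW_*v$, and $\eps^TW_*v$ has conditional variance at most $v^TW_*v$. So \eqref{eq:Ln}, \eqref{eq:two} and Lemma~\ref{l2}(a) give
\begin{equation}\label{eq:Fstar}
F(\theta_1,L_n)\lesssim_pL_n^d .
\end{equation}

For all $L\le L_n/a$,
\[
\RSS\ge\|\eps\|^2-\eps^T(I-P')\eps+2\eps^TP'v+v^TP'v .
\]
We have $0\preceq I-P'\preceq I$ and $\tr(I-P')\lesssim L_n^d$, so the second term is at most $CL_n^d$ in size by Chebyshev's inequality. The third is $o_p(v^TP'v)$. Since $-\log\det W\ge0$ and $L_n^d=o(n)$, \eqref{eq:two} gives $F\gtrsim_pa^{2\min(\nu_z,m)}L_n^d$. For large $a$ this exceeds \eqref{eq:Fstar} by much more than $\log n$.

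It remains to exclude large $L$. Fix $\theta$ and $L\in[L_n,2R]$, and put $\bar w=\tr W/N$. By Lemma~\ref{l2}(a), $\bar w\gtrsim1$, and at least $cL^d$ eigenvalues are smaller than $\bar w/2$. Hence
\[
N\log\bar w-\log\det W=\sum_k\Big(\frac{w_k}{\bar w}-1-\log\frac{w_k}{\bar w}\Big)\gtrsim L^d .
\]
Let $\Pi$ project onto the span of $W^{1/2}x$ and $W^{1/2}v$. It is independent of $\eps$, and
\[
\RSS\ge\|(I-\Pi)W^{1/2}\eps\|^2=\bar w\|\eps\|^2+\xi,\qquad \xi=\eps^T(W-\bar wI)\eps-\|\Pi W^{1/2}\eps\|^2 .
\]
We have $\E\xi^2\lesssim1+\sum_k(1-w_k)^2\lesssim L^d$. So $|\xi|\le L^{3d/4}$ outside an event of probability $O(L^{-d/2})$. When this holds and $\|\eps\|^2\ge N/2$, we obtain $F(\theta,L)\ge c_1L^d$ for a fixed $c_1>0$.

To make this uniform, fix a small $\zeta>0$. By Lemma~\ref{l1}(c), there is a net in $\Theta\times[L_n,2R]$ with a bounded number of points per block and the following property. Every admissible $(\theta,L)$ with $L\ge L_n$ has a net point $(\tilde\theta,\tilde L)$, with $\tilde L\asymp L$, such that
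\[
L^{2m}B_\theta\preceq\tilde L^{2m}B_{\tilde\theta}\preceq e^\zeta L^{2m}B_\theta .
\]
Monotonicity of $\RSS$ and the inequality $\log(1+e^{-\zeta}t)\ge\log(1+t)-\zeta t/(1+t)$ give
\[
F(\theta,L)\ge F(\tilde\theta,\tilde L)-\zeta\tr(I-W_{\tilde\theta,\tilde L})\ge F(\tilde\theta,\tilde L)-C\zeta\tilde L^d .
\]
Choose $\zeta<c_1/(2C)$. The failure probabilities over the net sum to $O(L_n^{-d/2})$. So, with probability tending to one, $F\gtrsim L^d$ for all admissible parameters with $L\ge L_n$. Comparison with \eqref{eq:Fstar} excludes $L\ge aL_n$ for large $a$.

\paragraph{Parts (a) and (b).}
Write $\mathcal E(\theta,L)=x^TW(v+\eps)/x^TWx$, so that $\bS-\beta^*=\mathcal E(\theta,L_y)$. The admissible parameters with $L_n/a\le L\le aL_n$ meet a bounded number of blocks. On this window $W\asymp W_*$, so $x^TWx\asymp_pnT_{\nu_x}(L_n)$ by (F2). Lemma~\ref{l3} and \eqref{eq:Ln} give, on the window,
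\begin{equation}\label{eq:window}
\sup|\mathcal E|=O_p\left(\frac{T_{\nu_x+\gamma/2}(L_n)}{T_{\nu_x}(L_n)}+\frac{L_n^{-\min(b,m)}}{T_{\nu_x}(L_n)^{1/2}}\right).
\end{equation}
This bound does not use Assumption~\ref{a2}. It is $O_p(L_n^{-\delta})$ in case (a), and $O_p((\log n)^{-1/2})$ in case (b).

Under the additional conditions in (a), $\E\,x^TWv\gtrsim\tr(WC_{\nu_x+\gamma/2})\gtrsim nL_n^{-2\nu_x-\gamma}$ throughout the window. The two random terms in Lemma~\ref{l3} are of smaller order. So the error has exact order $L_n^{-\gamma}$.

\paragraph{Part (c).}
For a symmetric set $\Omega_n$ of frequencies, let $x^\circ$ contain the values of the part of $X$ with frequencies in $\Omega_n$. Suppose that
\begin{equation}\label{eq:contig}
\int_{\Omega_n}\om^{2(b-\nu_x)-d}\,d\omega=O(1).
\end{equation}
Fix $\Delta$, and replace $v$ by $v+\Delta x^\circ$. Given $X$, this shifts the mean of a Gaussian vector with covariance $\gtrsim C_{\nu_z}$. By Lemma~\ref{l1}(b) and \eqref{eq:contig}, the squared Mahalanobis length of the shift has bounded expectation. The log likelihood ratio is therefore tight under the shifted law, and the shifted law of $(X,v,\eps)$ is contiguous to the original one.

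If $\nu_x>b$, take $\Omega_n=\mathbb R^d$. The shift leaves \eqref{eq:reml} unchanged and adds $\Delta$ to $\bS$. Consistency would contradict contiguity.

The remaining cases are $m<\nu_x\le b$ and $\nu_x=b<m$. We first find a deterministic set $\mathcal W_n$ that contains the REML parameters with probability tending to one, and on which $\sup|\mathcal E|=O_p(1)$. If $\nu_z\le m$, a window with fixed $a$ works, by the first step and \eqref{eq:window}. If $\nu_z>m$, then we are in the case $\nu_x>m$, and we take all admissible parameters with $1\le L\le L_n\log n$. For every $L\ge1$ and every vector $q$,
\begin{equation}\label{eq:crude}
x^TWx\gtrsim L^{-2m}\|x\|^2\gtrsim_pnL^{-2m},\qquad q^TWq\lesssim nL^{-2m}\,q^TC_\nu^{-1}q .
\end{equation}
When $\nu_z>m$, Lemma~\ref{l1}(b) gives $\E\,v^TC_\nu^{-1}v=O(1)$. The Cauchy--Schwarz inequality then bounds the part of $\mathcal E$ due to $v$. Summing Lemma~\ref{l3} over blocks shows that the part due to $\eps$ is $O_p(\sigma(L_n\log n)^mn^{-1/2})=o_p(1)$.

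Next take $\Omega_n=\{|\omega|\le a'\}$ if $\nu_x>m$, and $\Omega_n=\{L_n/a'\le|\omega|\le a'L_n\}$ if $\nu_x=b<m$. Both choices satisfy \eqref{eq:contig}. Put $q=x-x^\circ$. In the first case, $\E\,q^TC_\nu^{-1}q\lesssim(a')^{-2(\nu_x-m)}$, and \eqref{eq:crude} applies. In the second case $\mathcal W_n$ is a window, and Lemma~\ref{l2}(b) gives
\[
\E\,q^TW_*q\lesssim nL_n^{-2\nu_x}\big\{(a')^{-2\nu_x}+(a')^{-2(m-\nu_x)}\big\}.
\]
So for large $a'$, with probability at least $3/4$, we have $q^TWq\le x^TWx/4$ throughout $\mathcal W_n$. On this event $x^TWx^\circ\ge x^TWx/2$, and the shift raises $\mathcal E$ by at least $\Delta/2$.

For large $\Delta$, the event $\{\inf_{\mathcal W_n}\mathcal E\ge1\}$ thus has probability at least $1/2$ under the shifted law. By contiguity, its probability under the original law stays bounded away from zero. Hence $\bS$ is inconsistent. \qed

\subsection{Proof of Corollary~\ref{c1}}\label{p:c1}

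The first-stage criterion is $N\log x^TWx-\log\det W$. The argument for $\sigma=0$ in Appendix~\ref{p:t1}, with $x$ in place of $v$ and $W'$ in place of $P'$, gives $L_x\gtrsim_pR$. Since $L\le R$ and $\Lambda_x\ge\lambda_x$, Theorem~\ref{t2}(b) gives $M_+-1\gtrsim_p1$.

The sequence $\sigma R^{\nu_x}n^{-1/2}$ either tends to zero or is bounded away from zero. In the first case, Theorem~\ref{t2}(a) with $\ell_n=R/\log n$ and $\ell_n'=R$ gives $\bIV\to\beta^*$. Inconsistency follows from \eqref{eq:factor}.

In the second case, $\sigma>0$ and $\|r\|^2\le x^TW_xx=O_p(nR^{-2\nu_x})=O_p(1)$. When $r\ne0$, write $\eps=\xi r/\|r\|+\eps_\perp$ with $\eps_\perp$ orthogonal to $r$. The chosen $\lambda_y$ does not depend on $\xi$. Given $(x,v,\eps_\perp)$, the estimator $\bP$ is therefore normal with variance $\sigma^2/\|r\|^2$. It cannot converge to a constant. \qed

\subsection{Proof of Theorem~\ref{t3}}\label{p:t3}

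\paragraph{Part (a).}
Here we work on $\mathbb R^n$, with $\beta_0=0$ and $\beta_z=1$. Suppose that two laws in $\mathcal P$ have slopes $0$ and $\Delta$ and bounded Kullback--Leibler divergence. Then every estimator errs by at least $\Delta/2$ under one of them, with probability bounded away from zero \citep[Theorem~2.2]{Tsybakov}. We construct three such pairs.

In all of them, $X$ has covariance function $\sum_{j\ge0}2^{-2j\nu_x}\psi(2^jt)$, whose spectral density is $\asymp\om^{-2\nu_x-d}$. Under the first law, $\beta_x=0$ and $Z=Z_0$, where $Z_0$ is independent of $X$ and has spectral density $f_0=\om^{-2b}$.

\emph{First alternative.} Take $\beta_x=\Delta$ and $Z=Z_0$. Put $K=\min\{(n/\sigma^2)^{1/(2b)},n^{1/d}\}$. By Lemma~\ref{l1}, the divergence is
\[
\frac{\Delta^2}2\,\E\,x^T(C_{\nu_z}+\sigma^2I)^{-1}x\lesssim\Delta^2\int\min(\om,K)^{2b}\om^{-2\nu_x-d}\,d\omega .
\]
The integral has order $K^{2(b-\nu_x)}$, $\log K$ or $1$, according as $\nu_x<b$, $\nu_x=b$ or $\nu_x>b$. This proves (a) whenever $\delta_*=b-\nu_x$.

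\emph{Second alternative, for $\sigma>0$.} Put $K=n^{1/(2\gamma+2\nu_x)}$ and $\Delta=cK^{-\gamma}$. Let $X^\circ$ be the part of $X$ with frequencies $|\omega|\le K$. Take $\beta_x=\Delta$ and $Z=Z_0-\Delta X^\circ$. For small $c$ this law lies in $\mathcal P$, because $\Delta\lesssim c\om^{-\gamma}$ on those frequencies and $\gamma\ge\nu_z-\nu_x$. Even if the whole field $X$ is revealed, the divergence is at most
\[
\frac{\Delta^2}{2\sigma^2}\,\E\|x-x^\circ\|^2\lesssim\Delta^2nK^{-2\nu_x}=O(1).
\]
This gives the lower bound $n^{-\gamma/(2\gamma+2\nu_x)}$.

\emph{Third alternative.} This uses aliasing, as does the lattice non-identifiability result of \citet{Huang}. Choose $J$ with $2^J\asymp n^{1/d}$ and $\Psi_{2^j}=I$ for all $j\ge J$. Let $\tilde f$ be the spectral density of the covariance function
\[
\sum_{j\ge0}2^{-2j\nu_x}\psi\big(2^{\min(j,J)}t\big).
\]
Then $\tilde f$ and $f_x$ give the same matrix $\Sigma_x$ on the design. The rapid decay of $\hat\psi$ gives $\tilde f\lesssim f_x\min\{1,(2^J/\om)^{2\gamma}\}$. Take
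\[
\beta_x=\Delta=c2^{-J\gamma},\qquad f_{zx}=-\Delta\tilde f,\qquad f_z=f_0+\Delta^2\tilde f .
\]
We have $\Delta\tilde f\lesssim c\om^{-\gamma}f_x$ and $\Delta^2\tilde f\lesssim c^2f_0$. For small $c$, the spectral matrix is therefore positive semidefinite and the law lies in $\mathcal P$. On the design,
\[
\mathrm{Cov}(y,x)=\Delta\Sigma_x-\Delta\Sigma_x=0,\qquad \mathrm{Cov}(y)=(\Delta^2-2\Delta^2+\Delta^2)\Sigma_x+C_{\nu_z}+\sigma^2I .
\]
The data have exactly the same distribution as under the first law. This gives the lower bound $n^{-\gamma/d}$. The last two alternatives prove (a) when $\delta_*=\gamma$.

\paragraph{Part (b).}
If $\nu_x<b\le m$, then $\delta=\delta_*$. Apply Theorem~\ref{t2}(a) with $L=\min\{n^{1/(2\delta+2\nu_x)},R\}$ when $\sigma>0$, and with $L=R$ when $\sigma=0$. If $\nu_x=b=m$, apply \eqref{eq:window} with $L=L_n$.

\paragraph{Part (c).}
The function $\hat s$ is increasing, and $\hat s(L)\asymp_pL^{\nu_x}n^{-1/2}$ uniformly on $\mathcal G$ by Lemma~\ref{l4}. Given $x$, the part of $\bS_L-\beta_x$ due to $\eps$ is centered normal, with standard deviation at most $\sigma\hat s(L)$. Since $\mathcal G$ has $O(\log n)$ points, this part is at most $h_n\hat s(L)/4$ for all $L\in\mathcal G$, with probability tending to one.

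Let $L^\circ$ be the smallest point of $\mathcal G$ that is at least $a(n/h_n^2)^{1/(2\delta+2\nu_x)}$. If there is none, let it be the largest point, in which case $\hat L\le L^\circ$ trivially. Otherwise $(L^\circ)^{-\delta}\le a^{-\delta-\nu_x}h_n(L^\circ)^{\nu_x}n^{-1/2}$. By Appendix~\ref{p:t2}, the part of the error due to $v$ is $O_p((L^\circ)^{-\delta})$ uniformly over $L\ge L^\circ$. So for large $a$, with probability at least $1-\eta$, we have $|\bS_L-\beta_x|\le h_n\hat s(L)/2$ for all $L\ge L^\circ$ in $\mathcal G$. This again implies $\hat L\le L^\circ$. The definition of $\hat L$ now gives
\[
|\bS_{\hat L}-\beta_x|\le h_n\hat s(L^\circ)+|\bS_{L^\circ}-\beta_x|\lesssim_p(h_n^2/n)^{\delta/(2\delta+2\nu_x)}+R^{-\delta}\lesssim h_n\varrho_n . \qed
\]

\subsection{Proof of Proposition~\ref{p1}}\label{p:p1}

The hypotheses give $\nu_z<1/2$ and $\nu_x<b<m=1$. The first claim is Theorem~\ref{t2}(a) with $\sigma=0$ and $L=R$.

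For the second claim we do not project the vectors. The working model is a first-order autoregression. Write its lag-one correlation as $1-t$, with $t\in(0,1]$, and let $D$ take first differences. Maximum likelihood minimizes $n\log Q_t(q)-\log(2t-t^2)$ over $t$ and $q=z-c_01-c_1x$, where
\[
Q_t(q)=(1-t)\|Dq\|^2+t^2\|q\|^2+t(1-t)(q_1^2+q_n^2).
\]
Below, $t$, $c_0$, $c_1$ and $q$ denote the minimizers. The error of the slope estimator is $c_1$. Suppose that $c_1\to0$ in probability.

The normal equation for $c_0$ makes it an average of the entries of $z-c_1x$ with nonnegative weights. The sample paths are continuous, so $\max_i|q_i|=O_p(1)$. The Mat\'ern variogram and (F2) give $\|Dz\|^2\asymp_pn^{1-2\nu_z}$ and $\|Dx\|^2=O_p(n^{1-2\nu_x})$. Hence $\|Dq\|^2\asymp_pn^{1-2\nu_z}$.

Either $t=1$, or the first-order condition gives $\partial_tQ_t(q)\ge0$, since $\log(2t-t^2)$ is increasing. In the latter case
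\[
\|Dq\|^2\le2t\|q\|^2+q_1^2+q_n^2=O_p(nt+1).
\]
In both cases $t\gtrsim_pn^{-2\nu_z}$, and in particular $nt\to\infty$.

The two normal equations together give
\begin{equation}\label{eq:normal}
(1-t)(Dx)^TDq+t^2(x-\bar x1)^Tq=O_p(t).
\end{equation}
On $[-\pi,\pi]$, the sequence of increments of $Z$ has spectral density at most
\[
Cn^{-2\nu_z}\sum_{k\in\mathbb Z}\omega^2|\omega+2\pi k|^{-2\nu_z-1}\lesssim n^{-2\nu_z}.
\]
By independence, $(Dx)^TDz=O_p(n^{1/2-\nu_x-\nu_z})$. Using first $\nu_x<\nu_z+1/2$ and then $\nu_x>2\nu_z$,
\[
(Dx)^TDq=O_p(n^{1-2\nu_x})=o_p(n^{1-4\nu_z})=o_p(nt^2).
\]
Dividing \eqref{eq:normal} by $nt^2$ shows that $n^{-1}(x-\bar x1)^Tq\to0$. As $c_1\to0$, it follows that $n^{-1}(x-\bar x1)^Tz\to0$. But this quantity converges to $\int_0^1\big(X(s)-\int_0^1X\big)Z(s)\,ds$. Given $X$, the limit is normal with positive variance, which is a contradiction. \qed

\end{document}
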